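# When does the Sinkhorn metric have a Levi-Civita connection? An exact criterion, and rigidity of geodesics for the quadratic cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Levi-Civita connection of the Sinkhorn metric is known to exist for kernels of Sobolev type. We give a necessary and sufficient condition: an explicit function space must be closed under multiplication. Where this holds on a manifold of positive densities, the connection is real-analytic, and its short geodesics are the unique minimizers among all admissible paths of probability measures. For the quadratic cost on a compact Euclidean domain, the connection fails to exist at every measure other than a Dirac mass. For that cost we also prove a rigidity theorem: if a minimizing geodesic has density bounded below on a ball during a time interval, then it is a translation during that interval.

## 1. Introduction

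### 1.1 Setting

Let $X$ be a compact metric space, $\varepsilon>0$, and $c\ge0$ a continuous symmetric cost. Assume that $k=e^{-c/\varepsilon}$ satisfies $\iint k\,d\xi\,d\xi>0$ for every nonzero signed measure $\xi$. Let $H$ be its reproducing kernel Hilbert space, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Put $K\xi=\int k(\cdot,y)\,d\xi(y)$, so that $\langle K\xi,\varphi\rangle=\int\varphi\,d\xi$.

We use the following facts from [LLMST, §§3–5]. For each $\mu\in\mathcal P(X)$ there is a unique measure $\alpha\ge0$ with
$$\mu=\beta\alpha,\qquad \beta=\beta_\mu=K\alpha .$$
One has $\|\beta\|=1$, and $\mu\mapsto\beta$ is a homeomorphism from the weak-star topology onto its image in $H$. Define
$$G\xi=\frac{K(\xi/\beta)}{\beta},\qquad P\varphi=G(\varphi\mu)=\frac{K(\varphi\alpha)}{\beta}.$$
The operator $P$ is Markov and $\mu$-symmetric. On continuous functions of $\mu$-mean zero, $1-P$ and $1-P^2$ are invertible, with inverses bounded uniformly in $\mu$.

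Give $H_\mu=H/\beta$ the inner product $\langle\varphi,\psi\rangle_\mu=\langle\beta\varphi,\beta\psi\rangle$. Then $\langle G\xi,\varphi\rangle_\mu=\int\varphi\,d\xi$. On the mean-zero subspace $H^0_\mu$, the operator $P$ is compact, self-adjoint and nonnegative, with norm $\lambda<1$.

Let $\mathcal M_0$ denote the signed measures of mass zero. The **Sinkhorn metric** is
$$g_\mu(u,w)=\frac\varepsilon2\int p_u\,dw,\qquad p_u=(1-P^2)^{-1}Gu\in H^0_\mu\qquad(u,w\in\mathcal M_0).$$
The map $u\mapsto p_u$ identifies the completion $\widehat T_\mu$ of $\mathcal M_0$ with $H_\mu^0$, with equivalent norms.

A path $(\mu_t)_{t\in[0,1]}$ is *admissible* if $t\mapsto\beta_t$ lies in $H^1((0,1);H)$. The squared distance $d_S^2$ is the infimum of the energy $\int_0^1 g_{\mu_t}(\dot\mu_t,\dot\mu_t)\,dt$ over admissible paths with given endpoints. Minimizers exist, and we call them *minimizing geodesics*.

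Let $T^\infty_\mu\subset\mathcal M_0$ consist of the measures with bounded density with respect to $\mu$. Let $f_{\mu,\nu}$ be the first Schrödinger potential. For $u,v\in T_\mu^\infty$ and $w\in\mathcal M_0$, the **Levi-Civita form** is
$$\Gamma_\mu(u,v;w)=-\frac12\int\partial_t\partial_s f_{\mu,\mu+tu+sv}\big|_{t=s=0}\,dw .$$
For $w\in T^\infty_\mu$ it equals the Koszul expression
$$\tfrac12\big[\partial_ug(v,w)+\partial_vg(u,w)-\partial_wg(u,v)\big]$$
by [N, Theorem 5.3 and Remark 5.6]. That identity uses only the symmetry of the transport problem and the smooth dependence of the potentials on bounded densities [CL], so it holds in our setting. The connection exists when $\Gamma_\mu(u,v;\cdot)$ is *represented*, that is, equals $g_\mu(\nabla_uv,\cdot)$ for a tangent vector $\nabla_uv$.

### 1.2 Previous results

Navas [N, Theorem 5.8] constructs a real-analytic Levi-Civita connection on the positive $H^\sigma$ densities of a closed $d$-manifold, $\sigma>d/2$. His hypothesis is:

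> **(M1)** For some $s>d/2$, the integral operator of $k$ is an isomorphism $H^r\to H^{r+2s}$ for all $0\le r\le\sigma$.

This excludes the quadratic cost. He leaves the relation between the geodesics of this connection and the minimizers of $d_S$ to future work.

Saidi, Gunsilius and Mena [SGM] work in the completed tangent spaces over a convex body, for kernels whose Fourier transform is comparable to $(1+|\omega|^2)^{-s}$ with $s$ a sufficiently large integer. They construct the covariant derivative, parallel transport, and the exponential and logarithmic maps. Their ambient geodesics are not guaranteed to consist of probability measures [SGM, Remark 3.1].

For the quadratic cost, minimizing geodesics exist, translations are examples [LLMST], and there are convergent discretizations [LLS]. I know of no earlier necessary condition for the existence of the connection, and of no earlier obstruction to the regularity of minimizers.

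### 1.3 New results

Write $\operatorname{Cov}(\varphi,\psi)=P(\varphi\psi)-P\varphi\,P\psi$, and
$$J(u,v)=(Pp_u)\,v+(Pp_v)\,u-2\operatorname{Cov}(p_u,p_v)\,\mu .$$

**Theorem A.** *Let $\mu\in\mathcal P(X)$ and $u,v\in T^\infty_\mu$.*

1. *The measure $J(u,v)$ has mass zero, and for all $w\in\mathcal M_0$,*
$$\Gamma_\mu(u,v;w)=g_\mu(J(u,v),w)-\frac\varepsilon2\int p_up_v\,dw. \tag{1}$$
2. *The form $\Gamma_\mu(u,v;\cdot)$ is represented in $\widehat T_\mu$ if and only if $p_up_v\in H_\mu$.*
3. *If $\mu$ has full support, then $\Gamma_\mu$ extends to a bounded trilinear form on $\widehat T_\mu$ if and only if $H_\mu$ is closed under multiplication.*

For manifolds of densities, fix a probability measure $\mathfrak m$ of full support. Let $E\ni1$ be a Banach algebra of functions, continuously and densely embedded in $C(X)$. Assume:

* If $f,h\in E$, $|f|\le N$ and $1/N\le h\le N$, then $f/h\in E$ and $\|f/h\|_E\le C_N(\|f\|_E+\|h\|_E)$.
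* The operator $Sf=K(f\mathfrak m)$ is compact on $E$.

Both conditions always hold for $E=C(X)$. For $E=H^\sigma$ on a closed manifold, with $\sigma>d/2$, the first is Moser's estimate [T, Chapter 13]. The second then holds under (M1), and for every convolution kernel on a torus.

Let $\mathcal P_E$ be the manifold of probability measures $\rho\mathfrak m$ with $0<\rho\in E$. Its tangent space is $T_E=\{\psi\mathfrak m:\psi\in E\}\cap\mathcal M_0$. Let $\mathcal O\subset\mathcal P_E$ be the set where the connection exists: $\mu\in\mathcal O$ if, for all $u,v\in T_E$, the form $\Gamma_\mu(u,v;\cdot)$ on $T_E$ is represented by some $\nabla_uv\in T_E$. Finally put
$$R=S(E),\qquad \|Sf\|_R=\|f\|_E,\qquad \mathcal A_\mu=R/\beta_\mu .$$

**Theorem B.**

1. *A measure $\mu=\rho\mathfrak m\in\mathcal P_E$ lies in $\mathcal O$ if and only if $\mathcal A_\mu$ is closed under multiplication. In that case*
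$$\nabla_uv=J(u,v)-\big[\beta S^{-1}(\beta p_up_v)-\rho\,P(p_up_v)\big]\mathfrak m. \tag{2}$$
2. *The set $\mathcal O$ is open, and $\nabla$ is real-analytic on it. If $\mu\in\mathcal O$ and $\nu\in\mathcal P_E$, then $\nu\in\mathcal O$ if and only if $\beta_\nu/\beta_\mu$ is invertible in $\mathcal A_\mu$.*
3. *Every point of $\mathcal O$ has a neighbourhood $W$ with the following property. Any two points of $W$ are joined by a $\nabla$-geodesic in $\mathcal O$, which is the unique minimizer among all admissible paths in $\mathcal P(X)$ between them. Moreover, $d_S^2$ is real-analytic on $W\times W$.*

Under (M1), $\mathcal A_\mu=H^{\sigma+2s}$ is an algebra. So parts 1 and 2 contain Navas's existence theorem, and part 3 settles locally the relation with the minimizers of $d_S$. The criterion also decides many cases outside (M1).

**Corollary C.** *Let $X=\mathbb T^d$, $k(x,y)=\kappa(x-y)$, and $E=H^\sigma$ with $\sigma>d/2$. Let $\mathfrak m$ be Lebesgue measure.*

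1. *If $\hat\kappa(m)\hat\kappa(n)\le C\hat\kappa(m+n)$ and $\lim_j\hat\kappa(jn)^{1/j}=1$ for all $m,n\in\mathbb Z^d$, then $\mathcal O=\mathcal P_E$. This covers tensor products of Matérn kernels, and $\hat\kappa(n)=e^{-\tau|n|^\theta}$ with $\tau>0$ and $0<\theta<1$.*
2. *If $\hat\kappa(n)=e^{-\tau|n|^\theta}$ with $1<\theta\le2$, then $\mathcal O=\emptyset$. This includes the heat kernel.*
3. *If $d=1$ and $\hat\kappa(n)=e^{-\tau|n|}$, then $\mathcal O=\mathcal P_E$. Thus, in this family on the circle, the connection exists exactly when $\theta\le1$.*

For the quadratic cost, the obstruction affects the minimizers themselves.

**Theorem D.** *Let $X\subset\mathbb R^d$ be compact with nonempty interior, and let $c(x,y)=|x-y|^2$.*

1. *If $\mu$ is not a Dirac mass, there is $u\in T_\mu^\infty$ such that $\Gamma_\mu(u,u;\cdot)$ is not represented, even in $\widehat T_\mu$. On every manifold $\mathcal P_E$ one has $\mathcal O=\emptyset$.*
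2. *Let $(\mu_t)$ be a minimizing geodesic. Suppose that, for some ball $B$, some $\delta>0$ and some open interval $I$,*
$$\mu_t\ge\delta\,\mathrm{Leb}|_B\qquad(t\in I).$$
*Then there is $a\in\mathbb R^d$ such that $\mu_t$ is the translate of $\mu_s$ by $(t-s)a$ for all $s,t\in I$.*
3. *If $X$ is the closure of a bounded open set and $(\mu_t)$ is a nonconstant minimizing geodesic, then the set of times at which $\mu_t$ has a continuous strictly positive density is meagre.*

In particular, a minimizing geodesic between two distinct smooth positive densities leaves that class in every time interval, however close the endpoints are.

## 2. Proof of Theorem A

**Part 1.** Put $\nu=\mu+tu+sv$. Let $\varepsilon\phi,\varepsilon\psi$ be the Schrödinger potentials of $(\mu,\nu)$, so that
$$e^{-\phi}=K(e^\psi\nu),\qquad e^{-\psi}=K(e^\phi\mu).$$
Normalize them by $\int\phi\,d\mu=-\int\log\beta\,d\mu$. Subscripts on $\phi,\psi$ denote derivatives at $t=s=0$, where $e^{-\phi}=e^{-\psi}=\beta$.

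One derivative gives $-\phi_u=P\psi_u+Gu$ and $-\psi_u=P\phi_u$. Hence $\phi_u=-p_u$ and $\psi_u=Pp_u$. Two derivatives give
$$\phi_u\phi_v-\phi_{uv}=P(\psi_u\psi_v+\psi_{uv})+G(\psi_uv+\psi_vu),$$
$$\psi_u\psi_v-\psi_{uv}=P(\phi_u\phi_v+\phi_{uv}).$$
Set $y=p_up_v-\phi_{uv}$. The second equation says that
$$\psi_u\psi_v+\psi_{uv}=Py-2\operatorname{Cov}(p_u,p_v).$$
The first then becomes $(1-P^2)y=GJ(u,v)$. Integrating against $\mu$ shows that $J(u,v)$ has mass zero. Therefore $y=p_{J(u,v)}$ up to a constant, which is (1).

**Part 2.** Test (1) on $w=\delta_x-\delta_{x'}$. A vector $z\in\widehat T_\mu$ represents the form exactly when $p_z=p_{J(u,v)}-p_up_v$ up to a constant. Such a $z$ exists exactly when $p_up_v\in H_\mu$.

**Part 3.** By (1),
$$\tfrac2\varepsilon\Gamma_\mu(u,v;w)=\int p_wPp_u\,dv+\int p_wPp_v\,du-\int p_up_v\,dw-2\int p_w\operatorname{Cov}(p_u,p_v)\,d\mu. \tag{3}$$
If $H_\mu$ is an algebra, multiplication is bounded by the closed graph and uniform boundedness theorems. Each term of (3) is then bounded.

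Conversely, suppose that $\Gamma_\mu$ is bounded. Since $\langle P\varphi,\varphi\rangle_\mu=\int\varphi^2d\mu$ and $\mu$ has full support, $P$ is injective on $H_\mu^0$. Let $F_n$ be the span of its first $n$ eigenfunctions. The union of the $F_n$ is dense in $H_\mu^0$ and consists of functions $p_u$ with $u\in T_\mu^\infty$. By part 2, their products lie in $H_\mu$.

On $F_n$ define $\mathcal T(p,q;r)=\langle pq,r\rangle_\mu$. Write $\equiv$ for equality modulo trilinear forms bounded independently of $n$. We have
$$\mathcal T(p,q;Pr)=\int pqr\,d\mu\equiv0,\qquad \int\varphi\,du=\langle\varphi,(1-P^2)p_u\rangle_\mu .$$
Thus (3) gives
$$\mathcal T(p,q;r)\equiv\mathcal T(Pp,r;q)+\mathcal T(Pq,r;p). \tag{4}$$
Replacing $p$ by $Pp$ yields $\mathcal T(Pp,q;r)\equiv\mathcal T(P^2p,r;q)$. So the norm $N_n$ of $\mathcal T(P\cdot,\cdot\,;\cdot)$ on $F_n$ satisfies $N_n\le C+\lambda N_n$.

It follows that $N_n$ is bounded, and by (4) so is the norm of $\mathcal T$. Since also $\langle pq,1\rangle_\mu=\int pq\,d\mu$, we obtain $\|pq\|_\mu\le C\|p\|_\mu\|q\|_\mu$ on $\bigcup_nF_n$. By density, $H_\mu$ is an algebra. ∎

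## 3. An exact expansion of the energy

For a nonzero measure $\alpha\ge0$ and $b\in C(X)$ with $\int b\,d\alpha=0$, put
$$Q(\alpha,b)=\sup_{\varphi\in C(X)}\Big\{2\int\varphi b\,d\alpha-D_\alpha(\varphi)\Big\},$$
where
$$D_\alpha(\varphi)=\frac12\iint(\varphi(x)-\varphi(y))^2k\,d\alpha\,d\alpha=\int\varphi^2K\alpha\,d\alpha-\|K(\varphi\alpha)\|^2 .$$
Bounding $k$ below in $D_\alpha$ gives
$$0\le Q(\alpha,b)\le\|b\|_\infty^2/\min k. \tag{5}$$
For $b\in H$ set $L(\alpha,b)=\|b\|^2+2Q(\alpha,b)$. This is homogeneous of degree two in $(\alpha,b)$.

Suppose now that $\beta=K\alpha$ has norm one. The supremum is attained at $p=(1-P)^{-1}(b/\beta)$, which is characterized by
$$\beta p=b+K(p\alpha),\qquad\int p\,d\mu=0. \tag{6}$$
By [LLMST, Theorem 4.12], the energy of an admissible path is $\frac\varepsilon2\int L(\alpha_t,b_t)\,dt$, where $b_t=\dot\beta_t$. Define
$$U=b+2K(p\alpha),\qquad V=\beta p^2-K(p^2\alpha).$$
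Since $Q=\int pb\,d\alpha$, equation (6) gives
$$\langle U,\beta\rangle=0,\qquad L=\|\beta p\|^2-\|K(p\alpha)\|^2. \tag{7}$$

**Lemma 1.** *Let $\alpha'=\alpha+\delta\alpha\ge0$ be nonzero, and let $b'=b+\delta b\in H$ satisfy $\int b'd\alpha'=0$. Put $\delta\beta=K\delta\alpha$ and $Y=K(p\,\delta\alpha)$. Then*
$$\begin{aligned}L(\alpha',b')-L(\alpha,b)={}&2\langle\delta b,U\rangle+2\int V\,d\delta\alpha+\|\delta b\|^2+4\langle\delta b,Y\rangle+2\|Y\|^2\\&-2\int p^2\delta\beta\,d\delta\alpha+2Q(\alpha',\delta b-p\,\delta\beta+Y).\end{aligned}$$

*Proof.* Substitute $\varphi=p+\psi$ in the supremum defining $Q(\alpha',b')$. This gives
$$Q(\alpha',b')=2\int pb'd\alpha'-D_{\alpha'}(p)+Q\big(\alpha',\,b'-pK\alpha'+K(p\alpha')\big).$$
By (6), the last argument equals $\delta b-p\,\delta\beta+Y$. Expanding the first two terms and using (6) again, they equal
$$Q(\alpha,b)+2\langle\delta b,K(p\alpha)\rangle+\int V\,d\delta\alpha+2\langle\delta b,Y\rangle+\|Y\|^2-\int p^2\delta\beta\,d\delta\alpha .$$
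Multiply by two and add $\|b'\|^2$. ∎

**Lemma 2.** *Let $(\mu_t)$ be admissible, with $\|b_t\|$ essentially bounded. Let $\eta_t=\sum_i\chi_i(t)\xi_i$ be a finite sum, with $\chi_i\in C_c^\infty(0,1)$ and signed measures $\xi_i$. Assume that $\alpha_t+s\eta_t\ge0$ for all $t$ when $|s|$ is small. Put*
$$\gamma=\langle K\eta,\beta\rangle,\qquad N=\|K\eta\|+\|K\dot\eta\|+\|K(p\eta)\|,\qquad r=\|\beta+sK\eta\|.$$
*Then the integrand $L^s$ of the admissible path determined by $(\alpha+s\eta)/r$ satisfies*
$$L^s=L+2s\Big[\int U\,d\dot\eta+\int(V-L\beta)\,d\eta\Big]-2s^2\int p^2(K\eta+2\gamma\beta)\,d\eta+O(s^2N^2)+O_\eta(|s|^3).$$
*The estimates are uniform in $t$, and the constant in $O(s^2N^2)$ does not depend on $\eta$.*

*Proof.* By homogeneity, $L^s=r^{-2}L(\alpha+s\eta,b+\delta b)$, where
$$\delta b=sK\dot\eta-(\dot r/r)(\beta+sK\eta).$$
From $r^2=1+2s\gamma+s^2\|K\eta\|^2$ we get $\dot r/r=O(|s|N)$ and $\|\delta b\|=O(|s|N)$. By (7),
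$$\langle\delta b,U\rangle=s\langle K\dot\eta,U\rangle+O(s^2N^2).$$
Since $\|p\|_\infty$ is bounded, Lemma 1 and (5) give
$$L(\alpha+s\eta,b+\delta b)=L+2s\Big[\langle K\dot\eta,U\rangle+\int V\,d\eta\Big]-2s^2\int p^2K\eta\,d\eta+O(s^2N^2).$$
Multiply by $r^{-2}=1-2s\gamma+O(s^2N^2)$. In the cross term, use
$$\int V\,d\eta=\int\beta p^2d\eta-\int p^2K\eta\,d\alpha=\int\beta p^2d\eta+O(N).\qquad∎$$

## 4. Manifolds of densities

**Lemma 3.** *The map $\Phi(h)=h\,Sh$ is a real-analytic diffeomorphism of $E_+=\{h\in E:h>0\}$.*

*Proof.* Injectivity follows from the uniqueness of $\alpha$, after scaling to mass one.

As in [N, Theorem 3.6], $D\Phi(h)f=f\,Sh+h\,Sf$ is a compact perturbation of an isomorphism. If $D\Phi(h)f=0$, multiplying by $f/h$ and integrating gives
$$\int f^2\,\frac{Sh}{h}\,d\mathfrak m+\|Sf\|^2=0,$$
so $f=0$. Hence $\Phi$ is a local analytic diffeomorphism. Since $E_+$ is connected, it remains to show that the image is closed in $E_+$.

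Let $\rho_n=\Phi(h_n)\to\rho\in E_+$. Because $k$ is bounded above and below, so are $\int h_n\,d\mathfrak m$ and $Sh_n$. Hence $h_n=\rho_n/Sh_n$ is uniformly bounded.

Compactness of $S$ on $E$ and its continuity on $C(X)$ give Ehrling's inequality $\|Sf\|_E\le\delta\|f\|_E+C_\delta\|f\|_\infty$ for every $\delta>0$. Consequently
$$\|h_n\|_E\le C(\|\rho_n\|_E+\|Sh_n\|_E)\le C'+\tfrac12\|h_n\|_E .$$
So a subsequence of $Sh_n$ converges in $E_+$. Along it, $h_n$ converges to a preimage of $\rho$. ∎

Thus, for $\mu=\rho\mathfrak m\in\mathcal P_E$, we have $\alpha=h\mathfrak m$ and $\beta=Sh$, where $h\in E$ depends analytically on $\rho$.

### Proof of Theorem B

**Part 1.** The operator $P$ is compact on $E$. By the Fredholm alternative, $1-P^2$ is invertible on the mean-zero subspace of $E$. For $u=\psi\mathfrak m\in T_E$ we therefore have $p_u\in E$, and
$$\beta p_u=S(\psi/\beta+h\,Pp_u)\in R. \tag{8}$$
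Conversely, for $p\in\mathcal A_\mu$, the measure $u=[\beta S^{-1}(\beta p)-\rho Pp]\mathfrak m$ satisfies $Gu=(1-P^2)p$. It thus lies in $T_E$, and $p_u=p$ up to a constant. Hence
$$\mathcal A_\mu=\{p_u:u\in T_E\}+\mathbb R .$$

For $u,v\in T_E$ we have $J(u,v)\in T_E$. A continuous function annihilated by $T_E$ is constant. By (1), the form is therefore represented in $T_E$ exactly when $p_up_v\in\mathcal A_\mu$, and the representative is (2).

**Part 2.** Let $\mu\in\mathcal O$. By the closed graph theorem, $\mathcal A_\mu$ is a Banach algebra for a norm equivalent to $\|\beta_\mu\,\cdot\,\|_R$.

We have $\mathcal A_\nu=(\beta_\mu/\beta_\nu)\mathcal A_\mu$. If $\beta_\nu/\beta_\mu$ is invertible in $\mathcal A_\mu$, then $\mathcal A_\nu=\mathcal A_\mu$. Conversely, if $\mathcal A_\nu$ is an algebra, it contains $(\beta_\mu/\beta_\nu)^2$, so $\beta_\mu/\beta_\nu\in\mathcal A_\mu$.

The map $\nu\mapsto\beta_\nu/\beta_\mu\in\mathcal A_\mu$ is analytic, so $\mathcal O$ is open. Inversion in a Banach algebra is analytic, so the bounded bilinear map
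$$R\times R\to R,\qquad(\varphi,\varphi')\mapsto\varphi\varphi'/\beta_\nu \tag{9}$$
depends analytically on $\nu\in\mathcal O$.

With $\Pi\varphi=\int\varphi\,d\mu$, the function $p_u=(1-P^2+\Pi)^{-1}Gu\in E$ is analytic in $(\mu,u)$. By (8), so is $\beta p_u\in R$. Formulas (2) and (9) now show that $\nabla$ is analytic.

**Part 3.** The geodesic equation is an analytic ordinary differential equation on $\mathcal O$. Apply the inverse function theorem to $(\mu,u)\mapsto(\mu,\exp_\mu u)$. Any two points of a small neighbourhood $W$ are then joined by a geodesic $(\mu_t)$ depending analytically on its endpoints. Moreover, $\sup_t\|\dot\mu_t\|_E$ tends to zero as $W$ shrinks.

Differentiating $\mu=\beta\alpha$ gives $G\dot\mu=(1+P)(b/\beta)$, so the function $p$ in (6) is $p_{\dot\mu}$. By the Koszul formula, the geodesic is a critical point of the energy in $\mathcal P_E$. Lemma 2, with $\eta=\chi f\mathfrak m$ and $f\in E$, therefore gives
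$$\dot U=V-L\beta\quad\text{on }X. \tag{10}$$

We next show that $p=p_t$ multiplies $H$ into itself, using the two-norm argument of Krein and Lax [Lax]. By (8) and (9), $M\varphi=p\varphi$ is bounded on $R$. So is $M^\dagger(Sf)=S(pf)$, and both norms are $O(\|\dot\mu_t\|_E)$. These operators are adjoint for the inner product of $H$, so $T=M^\dagger M$ is symmetric.

For $\varphi\in R$ with $\|\varphi\|=1$, repeated use of Cauchy–Schwarz gives
$$\|p\varphi\|^2\le\|T\varphi\|\le\|T^{2^n}\varphi\|^{2^{-n}}\le(C\|\varphi\|_R)^{2^{-n}}\|T\|_{R\to R}.$$
Let $n\to\infty$, and note that $R$ is dense in $H$. After shrinking $W$, we obtain
$$\|p_t\varphi\|\le\tfrac12\|\varphi\|\qquad(\varphi\in H,\ t\in[0,1]). \tag{11}$$

Now take any admissible path with the same endpoints, and apply Lemma 1 at almost every time. By (10) and integration by parts, the two linear terms integrate to
$$2\int L\langle\beta,\delta\beta\rangle\,dt=-\int L\|\delta\beta\|^2dt,$$
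since both paths lie on the unit sphere of $H$. By (7) and (11),
$$L\le\tfrac14,\qquad\|Y\|\le\tfrac12\|\delta\beta\|,\qquad\Big|\int p^2\delta\beta\,d\delta\alpha\Big|\le\tfrac14\|\delta\beta\|^2 .$$
Drop the nonnegative terms $2\|Y\|^2$ and $2Q$, and use Poincaré's inequality $\|\delta\beta\|_{L^2}\le\pi^{-1}\|\delta b\|_{L^2}$. This gives
$$\int_0^1\big(L(\alpha',b')-L(\alpha,b)\big)dt\ \ge\ \Big(1-\frac2\pi-\frac3{4\pi^2}\Big)\int_0^1\|\delta b\|^2dt\ \ge\ \frac14\int_0^1\|\delta b\|^2dt .$$
So the geodesic is the unique minimizer. Finally, $d_S^2(\mu_0,\mu_1)=g_{\mu_0}(\dot\mu_0,\dot\mu_0)$ is analytic in the endpoints. ∎

### Proof of Corollary C

Here $R$ is the weighted Fourier $\ell^2$ space with weight $w(n)=(1+|n|)^\sigma/\hat\kappa(n)$. At $\mu=\mathfrak m$ the function $\beta$ is constant, so $\mathcal A_{\mathfrak m}=R$. For parts 1 and 3 we use the classical Gelfand argument for weighted Fourier algebras [GRS].

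**Part 1.** The first hypothesis gives
$$w(m+n)\le C\Big(\frac{w(m)}{\hat\kappa(n)}+\frac{w(n)}{\hat\kappa(m)}\Big).$$
Since $\sigma>d/2$, we also have $\sum_n|\hat f(n)|/\hat\kappa(n)\le C\|f\|_R$. Young's inequality shows that $R$ is an algebra.

Trigonometric polynomials are dense in $R$. A character of its complexification is therefore determined by its values $z_l$ on $e^{2\pi ix_l}$. These satisfy $|z_l|^{\pm j}\le Cw(je_l)$, so the second hypothesis forces $|z_l|=1$. Thus all characters are point evaluations, and every strictly positive element of $R$ is invertible. Apply Theorem B(2).

**Part 2.** Every element of $R$ extends to an entire function on $\mathbb C^d$. Suppose that $\mathcal A_\mu$ is an algebra. Evaluation at any $z\in\mathbb C^d$ with $\beta(z)\ne0$ is then a character. So each $f\in\mathcal A_\mu$ is bounded off the zero set of $\beta$. By Riemann's extension theorem and Liouville's theorem, $f$ is constant. This is impossible, since $\mathcal A_\mu$ is infinite-dimensional.

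**Part 3.** As in part 1, $R$ is an algebra. With $r=e^{-\tau}$, each character has the form $f\mapsto\sum\hat f(n)z^n$ with $r\le|z|\le1/r$. For $0<h\in E$, let $\tilde h$ be its harmonic extension to the closed unit disc. Then
$$\operatorname{Re}\sum_n\hat h(n)r^{|n|}z^n=\tfrac12\big[\tilde h(rz)+\tilde h(r/\bar z)\big]\ge\min h>0 .$$
Hence $Sh$ is invertible in $R$, and Theorem B(2) applies. ∎

## 5. Proof of Theorem D

Rescale space so that $k(x,y)=e^{-|x-y|^2/2}$. Extend $k$ holomorphically in its first variable. Expanding $e^{z\cdot y}$ in powers and applying Cauchy–Schwarz gives
$$|K\xi(z)|\le e^{|\operatorname{Im}z|^2}\|K\xi\|\qquad(z\in\mathbb C^d).$$
Thus every element of $H$ extends to an entire function obeying the same bound; compare [SHS]. The extension is unique because $X$ has nonempty interior. Elements of $H_\mu$, including all $P\varphi$, extend holomorphically to $\{\beta\ne0\}$. This set is connected and contains $\mathbb R^d$.

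For $x_0\in\mathbb R^d$ and a real unit vector $e$,
$$\beta(x_0+\zeta e)=e^{-\zeta^2/2}Z(\zeta),\qquad Z(\zeta)=\int e^{\zeta\,e\cdot(y-x_0)}k(x_0,y)\,d\alpha(y). \tag{12}$$
So $Z$ is the Laplace transform of a positive, compactly supported measure on $\mathbb R$.

### Part 1

Choose $e$ so that $e\cdot y$ is not constant on $\operatorname{supp}\mu$. Then $(\log Z)''(0)>0$, since it is a variance. By Hadamard's theorem, a zero-free entire function of exponential type has an affine logarithm. Hence $\beta(z_0)=0$ for some $z_0\in\mathbb C^d$.

The complex measure $k(z_0,\cdot)\alpha$ is nonzero. So there is a real $\psi\in C(X)$ with $K(\psi\alpha)(z_0)\neq0$. Subtracting a constant from $\psi$ does not change this value, so assume $\int\psi\,d\mu=0$.

For $u=(\psi-P^2\psi)\mu$ we have $p_u=P\psi$. If $\varphi=\beta p_u^2$ belonged to $H$, then $K(\psi\alpha)^2=\beta\varphi$ would hold on $X$, and hence on $\mathbb C^d$. This fails at $z_0$. Theorem A(2) gives the first claim.

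On $\mathcal P_E$ we may choose $\psi\in E$, by density. Then $u\in T_E$ and $p_u^2\notin H_\mu\supset\mathcal A_\mu$, so $\mathcal O=\emptyset$. ∎

### Part 2

The second variation will show that $p_t$ has no poles. The first variation will then bound its growth and force it to be affine.

Varying the time parametrization shows that $L$ is almost everywhere constant along a minimizer. Hence $\|b_t\|$ is essentially bounded, and $\|p_t\|_{C(X)}\le M$ almost everywhere for some $M$.

Since $\beta_t$ is uniformly bounded, $\alpha_t$ dominates a fixed positive multiple of $\mathrm{Leb}|_B$ for $t\in I$. So Lemma 2 applies whenever $\chi_i\in C_c^\infty(I)$ and the $\xi_i$ are supported in $B$ with bounded densities. Minimality gives
$$\int_I\Big[\int U\,d\dot\eta+\int(V-L\beta)\,d\eta\Big]dt=0, \tag{13}$$
$$\int_I\int p^2(K\eta+2\gamma\beta)\,d\eta\,dt\le C\int_I\big(\|K\eta\|^2+\|K\dot\eta\|^2+\|K(p\eta)\|^2\big)dt, \tag{14}$$
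with $C$ independent of $\eta$. Let $x_0$ be the centre of $B$.

**Step 1. For each real unit vector $e$ and almost every $t\in I$, the function $F_t(\zeta)=p_t(x_0+\zeta e)$ is entire.**

Fix $t_0\in I$. Choose an arbitrarily large $\varrho$ such that $\beta_{t_0}$ has no zero on the circle $\{x_0+\zeta e:|\zeta|=\varrho\}$. This circle meets $\mathbb R^d$. So there is a bounded connected open set $\Omega\subset\mathbb C^d$, containing the circle and $\bar B$, with $\beta_{t_0}\ne0$ on $\bar\Omega$.

On a small interval $I'\subset I$ around $t_0$, the functions $|\beta_t|$ are uniformly bounded below on $\Omega$. By (6), the $p_t$ are holomorphic and uniformly bounded on $\Omega$ for almost every $t\in I'$.

Let $\mathcal B$ be the real Hilbert space of square-integrable holomorphic functions on $\Omega$ that are real on $B$. For $\xi\in\mathcal B^*$ and $j=0,1$, define $K(p_t^j\xi)\in H$ by
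$$\langle K(p_t^j\xi),\varphi\rangle=\xi(p_t^j\varphi).$$
By the identity theorem, the measures with bounded density on $B$ have trivial annihilator in $\mathcal B$. They are therefore dense in $\mathcal B^*$. By continuity, (14) holds for all $\xi_i\in\mathcal B^*$ and $\chi_i\in C_c^\infty(I')$.

For a complex polynomial $w$, define $\xi_w\in\mathcal B^*$ by
$$\xi_w(f)=\operatorname{Re}\frac1{2\pi i}\oint_{|\zeta|=\varrho}w(\zeta)f(x_0+\zeta e)\,d\zeta .$$
Elements of $H$ are entire, so $K\xi_w=0$. Apply (14) to
$$\eta_t=\chi_0(t)\delta_{x_0}+\xi_{w_t},\qquad w_t=\sum_{i=1}^n\chi_i(t)w_i .$$
Then $K\eta=\chi_0k(\cdot,x_0)$ and $K\dot\eta=\dot\chi_0k(\cdot,x_0)$. Also $K\eta+2\gamma\beta=\chi_0\varphi_t$, where $\varphi_t=k(\cdot,x_0)+2\beta_t(x_0)\beta_t$. We obtain
$$\int_{I'}\Psi_t(w_t)\,dt\le C_0,\qquad \Psi_t(w):=\chi_0(t)\,\xi_w(p_t^2\varphi_t)-2C\|K(p_t\xi_w)\|^2. \tag{15}$$
The constant $C_0$ depends on $\chi_0$, but not on $n$, the $w_i$, or $\chi_1,\dots,\chi_n$.

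No derivative of $\chi_1,\dots,\chi_n$ occurs in (15). By bounded almost everywhere approximation, they may be replaced by indicators of measurable sets. Enumerate the polynomials with coefficients in $\mathbb Q+i\mathbb Q$ as $w_1=0,w_2,\dots$. Then
$$\int_{I'}\max_{i\le n}\Psi_t(w_i)\,dt\le C_0\qquad\text{for all }n.$$
Monotone convergence and continuity in the coefficients give
$$\sup_w\Psi_t(w)<\infty\quad\text{for almost every }t\in I'. \tag{16}$$

Take such a $t$ with $\chi_0(t)\neq0$, and suppose that $F_t$ has a pole $\zeta_1$ in $|\zeta|<\varrho$. Let $\Delta$ be the monic polynomial whose zeros are the poles of $F_t$ in this disc, with multiplicity. For $\ell\in\mathbb C$ put
$$w(\zeta)=\ell\,\Delta(\zeta)^2/(\zeta-\zeta_1).$$
Then $wF_t$ is holomorphic on the closed disc, so $K(p_t\xi_w)=0$.

On the other hand, $wF_t^2$ has just one pole in the disc. It is simple, at $\zeta_1$, with residue $\ell\,(\Delta F_t)(\zeta_1)^2$, and $(\Delta F_t)(\zeta_1)\neq0$. Since $\beta_t$ vanishes at $x_0+\zeta_1e$, the value of $\varphi_t$ there is $e^{-\zeta_1^2/2}\ne0$. Thus $\Psi_t(w)=\operatorname{Re}(c_1\ell)$ with $c_1\ne0$, which contradicts (16).

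Countably many choices of $\varrho$, $I'$ and $\chi_0$ complete Step 1.

**Step 2. The geodesic equation holds at complex points.**

By (13), for all $\chi\in C_c^\infty(I)$ and $x\in B$,
$$\int_I\big[\dot\chi\,U_t(x)+\chi\,(V_t-L\beta_t)(x)\big]dt=0. \tag{17}$$
So $t\mapsto U_t(x)$ has a Lipschitz representative for each $x\in B$. The path $U_t$ is essentially bounded in $H$, and countably many sections $k(\cdot,x)$ with $x\in B$ span a dense subspace of $H$. Hence $U$ has a weakly continuous representative $I\to H$, which we use from now on.

Put $q_t(z)=U_t(z)/\beta_t(z)$ wherever $\beta_t(z)\ne0$. Outside a null set of times independent of $z$, we have $q=p+Pp$.

Suppose $\beta_{t_0}(z)\ne0$. Since $\{\beta_{t_0}\ne0\}$ is connected, we can choose $\Omega$ and $I'$ as in Step 1, now with $\Omega\supset\bar B\cup\{z\}$. The identity theorem extends (17) to the point $z$, for $\chi$ supported in $I'$.

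It follows that $q_t(z)$ is locally Lipschitz in $t$ wherever $\beta_t(z)\neq0$. Using (6) and $\dot U=V-L\beta$, we get there, for almost every $t$,
$$\frac{\dot\beta}{\beta}=q-2Pp,\qquad \dot q=(Pp)^2-P(p^2)-L. \tag{18}$$

**Step 3. Growth bounds for $p_t$.**

For $z=x+iy$ we have $|k(z,\cdot)|=e^{|y|^2/2}k(x,\cdot)$. Hence
$$\omega_t(z):=\frac{|\beta_t(z)|}{e^{|y|^2/2}\beta_t(x)}\le1,\qquad |P\varphi(z)|\le\frac{\|\varphi\|_{C(X)}}{\omega_t(z)}. \tag{19}$$

At real points $\omega_t=1$, so (18) gives
$$|q_t(x)-q_s(x)|\le M^2+L\qquad(x\in\mathbb R^d,\ s,t\in I). \tag{20}$$
Since $X$ is compact, $\log\beta_t(x)=-|x|^2/2+O(1+|x|)$ uniformly in $t$. Integrate the first equation of (18) over $I$ and use (20). This gives $|q_t(x)|\le C(1+|x|)$ for all $t\in I$. Hence, for almost every $t$,
$$|p_t(x)|\le C(1+|x|)\qquad(x\in\mathbb R^d). \tag{21}$$

For complex points, fix $t_0<t_0+\tau$ in $I$ and $z=x+iy$ with $\omega_*:=\omega_{t_0}(z)>0$. Put $D(t)=\operatorname{Re}q_t(z)-q_t(x)$. As long as $\omega_t(z)\ge\omega_*/2$, equations (18) and (19) give
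$$|\dot D|\le7M^2\omega_*^{-2},\qquad\partial_t\log\omega_t(z)\ge D-6M\omega_*^{-1}.$$

Suppose that $D(t_0)>(7M^2+6M+1/\tau)\,\omega_*^{-2}$. Then $\partial_t\log\omega_t(z)>\omega_*^{-2}/\tau$ for as long as $\omega_t(z)\ge\omega_*/2$. So $\omega_t(z)$ increases throughout $[t_0,t_0+\tau]$, and
$$\log\omega_{t_0+\tau}(z)>\log\omega_*+\omega_*^{-2}>0 .$$
This contradicts (19). Therefore, for almost every $t\in I$,
$$\operatorname{Re}p_t(z)\le C_t\big(1+|z|+\omega_t(z)^{-2}\big)\qquad\text{whenever }\beta_t(z)\neq0. \tag{22}$$

**Step 4. The function $p_t$ is affine for almost every $t\in I$.**

We use the classical theorem that functions of Cartwright class have completely regular growth [Lev, Lecture 16], in the following form.

> Let $Z\not\equiv0$ be entire of exponential type and bounded on the imaginary axis. For real $a$, put $h(a)=\limsup_{r\to\infty}r^{-1}\log|Z(ra)|$ if $a\neq0$, and $h(0)=0$. Then $\log|Z(\zeta)|=h(\operatorname{Re}\zeta)+o(|\zeta|)$, uniformly in $\arg\zeta$, as $|\zeta|\to\infty$ outside a set of radii of density zero.

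Fix a countable dense set of unit vectors $e$. Take a time $t$ at which (21), (22) and the conclusion of Step 1 hold for all of them.

The function $Z$ of (12) satisfies the hypotheses of the quoted theorem. Its $h$ is the support function of the measure defining it, so $Z(a)\le Ce^{h(a)}$ for real $a$. By (12),
$$\omega_t(x_0+\zeta e)=|Z(\zeta)|/Z(\operatorname{Re}\zeta).$$
Hence, for every large $r$, there is a circle $|\zeta|=r'$ with $2r\le r'\le3r$ on which $\omega_t^{-1}\le e^{o(r)}$.

By (22), $\operatorname{Re}F_t\le e^{o(r)}$ on this circle. Since $F_t$ is entire, the Borel–Carathéodory inequality gives $\max_{|\zeta|\le r}|F_t|\le e^{o(r)}$.

Thus $(F_t(\zeta)-F_t(0))/\zeta$ is entire of exponential type zero. By (21) it is bounded on $\mathbb R$, so it is constant by the Phragmén–Lindelöf theorem.

All homogeneous Taylor terms of $p_t$ at $x_0$ of degree at least two therefore vanish in a dense set of directions, and so vanish identically. Since $p_t$ is real-analytic on $\mathbb R^d$, we have $p_t(x)=a_t\cdot x+c_t$.

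**Step 5. Conclusion.**

On $\mathbb R^d$ we have $|q_t-p_t|\le M$. So (20) forces $a_t$ to equal one vector $a$ for almost every $t\in I$. By (6),
$$\partial_t\beta_t(x)=\int a\cdot(x-y)\,k(x,y)\,d\alpha_t(y)=-a\cdot\nabla\beta_t(x)\qquad(x\in\mathbb R^d).$$
Hence $\beta_t(x)=\beta_s(x-(t-s)a)$ for $s,t\in I$. Convolution with a Gaussian is injective on finite measures, so $\alpha_t$ is the corresponding translate of $\alpha_s$. The same then holds for $\mu_t=\beta_t\alpha_t$. ∎

### Part 3

The sets $I_n=\{t:\mu_t\ge n^{-1}\mathrm{Leb}|_X\}$ are closed, by weak-star continuity. Suppose that one of them contains an open interval. By part 2, the path is a translation on that interval. Its velocity is nonzero, since a nonconstant minimizer has constant positive speed. But all these measures have support $X$, and a compact set is not invariant under a nonzero translation.

So each $I_n$ is nowhere dense. Their union contains every time at which $\mu_t$ has a continuous strictly positive density. ∎

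**Remark.** The same argument with countably many small balls gives more. For a residual set of times $t$, either the geodesic is a translation near $t$, or $\mu_t$ dominates no positive multiple of Lebesgue measure on any ball. I do not prove that this holds for almost every $t$, nor that these measures are singular.

## References

* **[CL]** G. Carlier, M. Laborde, *A differential approach to the multi-marginal Schrödinger system*, SIAM J. Math. Anal. 52 (2020).
* **[GRS]** I. Gelfand, D. Raikov, G. Shilov, *Commutative Normed Rings*, Chelsea, 1964.
* **[Lax]** P. D. Lax, *Symmetrizable linear transformations*, Comm. Pure Appl. Math. 7 (1954).
* **[Lev]** B. Ya. Levin, *Lectures on Entire Functions*, Transl. Math. Monogr. 150, AMS, 1996.
* **[LLMST]** H. Lavenant, J. Luckhardt, G. Mordant, B. Schmitzer, L. Tamanini, *The Riemannian geometry of Sinkhorn divergences*, Ann. Inst. H. Poincaré Anal. Non Linéaire 43 (2026); arXiv:2405.04987.
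* **[LLS]** H. Lavenant, J. Luckhardt, B. Schmitzer, *Approximation and computation of the geodesic Sinkhorn distance*, arXiv:2610.02007.
* **[N]** P. Navas, *The information geometry of the Sinkhorn divergence on a Hilbert manifold*, arXiv:2610.39850.
* **[SGM]** T. L. Saidi, F. Gunsilius, G. Mena, *Second-order Sinkhorn geometry and $\sqrt n$-inference*, arXiv:2610.36488.
* **[SHS]** I. Steinwart, D. Hush, C. Scovel, *An explicit description of the reproducing kernel Hilbert spaces of Gaussian RBF kernels*, IEEE Trans. Inform. Theory 52 (2006).
* **[T]** M. E. Taylor, *Partial Differential Equations III*, 2nd ed., Springer, 2011.
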